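\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ord}{ord}

\title{Distinct $\ell_p$ distances on plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for all but countably many $p$, two sets of $n$ points on two irreducible algebraic plane curves determine $n^{2-o(1)}$ distinct $\ell_p$ distances, unless the curves are parallel lines, or a horizontal and a vertical line. This solves the problem of Purdy and Elekes for these norms. For the same $p$, we bound the number of distances of an arbitrary planar set in terms of its additive energy, and we prove a near-linear Elekes--Szab\'o bound for the surface $z=|x-y|^p+y$.
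\end{abstract}

\maketitle

\section{Introduction}

Let $p>0$ be a real number and let $\|(x,y)\|_p=(|x|^p+|y|^p)^{1/p}$. For $p\ge 1$ this is the $\ell_p$ norm on $\R^2$. Given finite sets $A,B\subset\R^2$, put
$$
\Delta(A,B)=\{\|a-b\|_p \mid a\in A,\ b\in B\}.
$$
Purdy's problem \cite[Section 5.5]{BMP}, originally posed for $p=2$, asks how small this set can be when $A$ and $B$ are sets of $n$ points on two given lines. Elekes \cite{El} conjectured that there are $n^{2-o(1)}$ Euclidean distances if the lines are neither parallel nor orthogonal.

A real number is \emph{exponentially algebraic} if, for some $k$, it is a coordinate of a real solution with non-zero Jacobian of a system of $k$ equations in $\Z[x_1,\ldots,x_k,e^{x_1},\ldots,e^{x_k}]$. Otherwise it is \emph{exponentially transcendental}. Such solutions are isolated, so only countably many reals are exponentially algebraic.

We determine the exponent in Purdy's problem for all the remaining $p$, and for arbitrary curves in place of lines:

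\begin{theorem}\label{thmCurves}
Let $p>0$ be exponentially transcendental. Let $\cC_1,\cC_2\subset\R^2$ be irreducible curves of degree at most $d$, which are neither two parallel lines, nor a horizontal and a vertical line. If $A\subset\cC_1$ and $B\subset\cC_2$ have $n$ points each, then
$$
|\Delta(A,B)|\ge c_d\, n^2\exp(-C\sqrt{\log n}).
$$
\end{theorem}

An irreducible curve is understood to be the zero set, assumed infinite, of an irreducible real polynomial. The two curves may coincide, and a line is parallel to itself. The constant $c_d>0$ depends only on $d$, and $C$ always denotes an absolute constant. Both exceptions are necessary. Equally spaced points on parallel lines determine $O(n)$ distances, and so do the points $(i^{1/p},0)$ and $(0,j^{1/p})$ with $1\le i,j\le n$.

For two lines in the Euclidean plane, a superlinear bound is due to Elekes--R\'onyai \cite{ER}. The exponents $5/4$, $4/3$ and $3/2$ were obtained by Elekes \cite{El}, Sharir--Sheffer--Solymosi \cite{SSS}, and Solymosi--Zahl \cite{SZ}, respectively. For curves see \cite{Ch,PZ,SZ}. To our knowledge, a near-quadratic bound was not known for any $\ell_p$ norm. Theorem \ref{thmCurves} does not cover $p=2$, or any other algebraic $p$.

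Away from curves, the number of distances is governed by the number of parallelograms. Let
$$
E(P)=|\{(a,b,a',b')\in P^4\mid a-b=a'-b'\}|
$$
be the additive energy of $P$.

\begin{theorem}\label{thmEnergy}
Let $p>0$ be exponentially transcendental. Every set $P$ of $n\ge2$ points in $\R^2$ satisfies
$$
|\Delta(P,P)|\ge \frac{n^4}{E(P)}\exp(-C\sqrt{\log n}).
$$
\end{theorem}

Recall that $n^4/E(P)$ is the Cauchy--Schwarz lower bound for the number of difference \emph{vectors} of $P$. In particular, a set whose non-zero differences are all distinct has $n^{2-o(1)}$ distances. At the other extreme, Erd\H{o}s \cite{Er} asked whether sets with few distances must have lattice structure. By Theorem \ref{thmEnergy} and the Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV}, if $|\Delta(P,P)|\le n^{1+o(1)}$, then $P$ has a subset $P'$ of $n^{1-o(1)}$ points with $|P'-P'|\le n^{1+o(1)}$. Regular polygons show that Theorem \ref{thmEnergy} is false for $p=2$.

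For every non-integer $p>1$, MacArthur--Sheffer \cite{MS} proved $|\Delta(P,P)|=\Omega(n^{5/6})$. Alon--Buci\'c--Sauermann \cite{ABS} essentially solved the unit and distinct distance problems for all norms outside a meagre set, which does not decide them for the $\ell_p$ family. The work closest to ours is the recent preprint \cite{U} on unit distances for typical $p$. Its arithmetic input, like ours, is the Schanuel property of Bays--Kirby--Wilkie \cite{BKW}.

Purdy's problem is a special case of the Elekes--Szab\'o problem \cite{ES}, which asks how many points of an $N\times N\times N$ grid can lie on a surface. For a real algebraic surface that is not a cylinder and does not come from a group law, there are $O(N^{12/7})$ such points \cite{SZ}; see \cite{CPS} for the o-minimal setting. A bound $N^{1+o(1)}$ was once expected, but the surface $z=(x-y)^2+y$ can contain $\Omega(N^{3/2})$ grid points \cite{MRWZ}. The related conjecture of Elekes, that a non-degenerate polynomial takes $n^{2-o(1)}$ values on every $n\times n$ grid, was disproved by Pohoata \cite{Po} using $x+y+(x-y)^2$. Both predictions become true for $|x-y|^p+y$:

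\begin{theorem}\label{thmES}
Let $p>0$ be exponentially transcendental. Let $A,B,Z\subset\R$ have at most $N$ elements each, and let $g:B\to\R$ be any injective function. Then
$$
|\{(a,b,z)\in A\times B\times Z\mid z=|a-b|^p+g(b)\}|\le N\exp(C\sqrt{\log N}).
$$
In particular, if $|A|=|B|=n$, then $|a-b|^p+g(b)$ takes $n^{2-o(1)}$ values on $A\times B$.
\end{theorem}

The proofs do not use the Szemer\'edi--Trotter theorem or its relatives. They are organized as follows.

\begin{enumerate}[label=\textit{Step \arabic*:}]
\item On a finitely generated group of positive reals, we find two valuations $\nu,\omega$ such that $\nu(\gamma)$ and $\omega(\gamma^p)$ determine $\gamma$. This uses \cite{BKW} and a lemma on products of subvarieties of a torus.
\item We attach to each element of a finite set a short list of values of a valuation. The lists predict the valuations of differences and, with few exceptions, of slopes.
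\item We show that, apart from a few vectors of each length, the slope of a vector $(u,v)$ splits into two factors, essentially determined by $\nu(u)$ and by $\nu(v)$.
\item Such a splitting can hold for many differences of a planar set only if many points lie on a line or on a hyperbola with axis-parallel asymptotes. Hyperbolas are treated by a separate argument.
\end{enumerate}

The first three steps occupy Sections \ref{secTori}, \ref{secTrees} and \ref{secSlopes}. Hyperbolas are the subject of Section \ref{secHyp}, and the three theorems are proved in Section \ref{secProofs}. Section \ref{secAlg} discusses algebraic values of $p$.

A valuation means a Krull valuation, written additively, with values in a totally ordered abelian group. We write $\td$ for transcendence degree over $\Q$. Until Section \ref{secAlg}, $p>0$ is exponentially transcendental.

\section{Subvarieties of tori}\label{secTori}

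All the arithmetic that we need is contained in the next statement.

\begin{theorem}\label{thmVal}
Let $\Gamma$ be a finitely generated subgroup of $\R_{>0}$. There are valuations $\nu:\R^*\to G$ and $\omega:\R^*\to H$ of the field $\R$, and group homomorphisms $\sigma:G\to\R_{>0}$ and $\tau:H\to\R_{>0}$, such that
$$
\gamma=\sigma(\nu(\gamma))\,\tau(\omega(\gamma^p))\qquad\text{for all }\gamma\in\Gamma.
$$
\end{theorem}

It rests on the following result.

\begin{theorem}[{\cite[Theorem 1.1]{BKW}}]
Let $p$ be exponentially transcendental and let $y=(y_1,\ldots,y_r)$ be multiplicatively independent positive reals. Then $\Q(p,y,y^p)$ has transcendence degree at least $r$ over $\Q(p)$, where $y^p=(y_1^p,\ldots,y_r^p)$.
\end{theorem}

We use only the consequence
\begin{equation}\label{eqS}
\td(y)+\td(y^p)\ge r\quad\text{for all multiplicatively independent }y\in\R_{>0}^r.
\end{equation}

The next lemma turns this inequality into geometry. Statements of this kind are familiar for abelian varieties \cite{De} and for amoebas \cite{DRY}; we include a proof.

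\begin{lemma}\label{lemProd}
Let $X,Y$ be irreducible closed subvarieties of $T=(\C^*)^r$. Suppose that $\dim\pi(X)+\dim\pi(Y)\ge\dim T'$ for every surjective homomorphism of tori $\pi:T\to T'$. Then $XY$ is Zariski dense in $T$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $V$ be the closure of $XY$. If $\dim V=\dim X+\dim Y$, the hypothesis for $\pi=\mathrm{id}$ gives $V=T$. Otherwise, all non-empty fibers of the multiplication $X\times Y\to V$ have positive dimension. Let $V^\circ\subset XY$ be a dense open subset of the smooth locus of $V$. For $e\in\Z^r$, let $D_e=\sum e_it_i\,\partial/\partial t_i$, where the $t_i$ are the coordinates on $T$.

Fix $z\in V^\circ$, and a smooth irreducible locally closed curve $R$ in the fiber over $z$. The first projection $x=(x_1,\ldots,x_r):R\to T$ is injective. Hence $e=(\ord_\xi x_i)_i$ is non-zero at some point $\xi$ of the smooth completion of $R$. Let $\theta=\sum c_i\,dt_i/t_i$, with $c_i\in\C$, vanish on the tangent space of $V$ at $z$. For $(x_0,y_0)\in R$, the map $x\cdot y_0$ sends $R$ into $V$ and sends $(x_0,y_0)$ to $z$. Since $\theta$ is translation invariant, $x^*\theta$ vanishes at $(x_0,y_0)$. So $x^*\theta=0$, and its residue at $\xi$ gives $\sum c_ie_i=0$. This holds for every such $\theta$, so $D_e$ is tangent to $V$ at $z$.

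The irreducible complex variety $V^\circ$ is not a countable union of proper closed subsets. Therefore a single $D_e$ with $e\ne0$ is tangent to $V^\circ$ everywhere, and $V$ is invariant under the corresponding one-dimensional subtorus $T_e$. The closures of the images of $X$ and $Y$ in $T/T_e$ satisfy the hypothesis. By induction, the image of $V$ in $T/T_e$ is dense. Thus $V=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmVal}]
Let $y=(y_1,\ldots,y_r)$ be a basis of $\Gamma$. Let $X$ and $Y$ be the smallest subvarieties of $(\C^*)^r$ defined over $\Qb$ that contain $y$ and $y^p$, respectively. They are irreducible, with function fields $\Qb(y)$ and $\Qb(y^p)$ over $\Qb$. If $\pi:(\C^*)^r\to(\C^*)^k$ is a surjective homomorphism, then $\pi(y)$ consists of multiplicatively independent positive reals, and $\pi(y^p)=\pi(y)^p$. By \eqref{eqS},
$$
\dim\pi(X)+\dim\pi(Y)=\td(\pi(y))+\td(\pi(y)^p)\ge k.
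$$
So $XY$ is dense by Lemma \ref{lemProd}.

Let $\iota,\iota'$ be the embeddings of the two function fields into $F=\Qb(X\times Y)$. We have shown that the elements $t_i=\iota(y_i)\iota'(y_i^p)$ are algebraically independent. Hence $\Qb(t_1,\ldots,t_r)$ has a valuation $w$, with values in the lexicographically ordered group $\Z^r$, such that $w(t^m)=m$ for all $m\in\Z^r$. Valuations extend to arbitrary field extensions \cite[Section 3.1]{EP}. Extend $w$ to $F$. Then extend the valuations $w\circ\iota$ of $\Q(y)$ and $w\circ\iota'$ of $\Q(y^p)$ to valuations $\nu$ and $\omega$ of $\R$.

If $\gamma=y^m$ satisfies $\nu(\gamma)=0$ and $\omega(\gamma^p)=0$, then $w(t^m)=0$, so $\gamma=1$. Thus $\gamma\mapsto(\nu(\gamma),\omega(\gamma^p))$ embeds $\Gamma$ in $G\oplus H$. Since $\R_{>0}$ is divisible, the inverse map extends to a homomorphism $G\oplus H\to\R_{>0}$. Its components are $\sigma$ and $\tau$.
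\end{proof}

\section{Ultrametric trees}\label{secTrees}

The balls of a valuation arrange a finite set into a tree. Part (1) below is the heavy--light decomposition \cite{ST} of this tree; see \cite{GMTY} for a recent use of it in extremal problems over valued fields. Part (2) is the extension to slopes that drives our argument.

\begin{prop}\label{propLists}
Let $\nu:\R^*\to G$ be any valuation, and let $U\subset\R$ have at most $M$ elements, $M\ge2$. Put $K=4^{\sqrt{\log_2M}}$. There are sets $\Lambda(x)\subset G$, for $x\in U$, of at most $K$ elements each, such that:
\begin{enumerate}
\item if $x\ne x'$ are in $U$, then $\nu(x-x')\in\Lambda(x)\cup\Lambda(x')$;
\item if $s\in\R^*$ and $t\in\R$, then at most $K$ points $(x,y)\in U^2$ satisfy
$$
y=sx+t\quad\text{and}\quad\nu(s)\notin\Lambda(y)-\Lambda(x).
$$
\end{enumerate}
\end{prop}

\begin{proof}
Put $q=\sqrt{\log_2M}$ and $L=2^q\ge2$, so that $K=L^2$. For $x\in U$ and $\lambda\in G$, let
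$$
D(x,\lambda)=\{x'\in U\mid\nu(x-x')\ge\lambda\},\qquad D^\circ(x,\lambda)=\{x'\in U\mid\nu(x-x')>\lambda\},
$$
where $\nu(0)=\infty$. Define
$$
\Lambda(x)=\{\lambda\in G\mid |D^\circ(x,\lambda)|\le(1-1/L)\,|D(x,\lambda)|\}.
$$
If $\lambda_1>\cdots>\lambda_k$ lie in $\Lambda(x)$, then $D(x,\lambda_j)\subset D^\circ(x,\lambda_{j+1})$, and so $1\le(1-1/L)^kM$. Since $\ln M=q^2\ln2\le2^q$, this gives $k\le L\ln M\le K$.

For (1), let $\lambda=\nu(x-x')$. Then $D^\circ(x,\lambda)$ and $D^\circ(x',\lambda)$ are disjoint subsets of $D(x,\lambda)=D(x',\lambda)$. One of them has at most half of its elements.

For (2), call the points in question bad. To a non-empty set $R$ of bad points we attach a number $h(R)\le M^2$. If $|R|=1$, let $h(R)=1$. Otherwise, let $\lambda$ be the least value of $\nu(x-x')$ for distinct points $(x,y),(x',y')$ of $R$, let $\lambda'=\lambda+\nu(s)$, and let
$$
h(R)=|D(x,\lambda)|\cdot|D(y,\lambda')|.
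$$
The two balls do not depend on the choice of $(x,y)\in R$. We prove by induction on $|R|$ that $|R|\le h(R)^{1/q}$. This suffices, as $M^{2/q}=K$.

Let $|R|\ge2$. The equivalence relation $\nu(x-x')>\lambda$, which is the same as $\nu(y-y')>\lambda'$, divides $R$ into at least two classes. Since the points are bad, in each class either $\lambda\notin\Lambda(x)$ or $\lambda'\notin\Lambda(y)$. That is,
$$
|D^\circ(x,\lambda)|>(1-1/L)|D(x,\lambda)|\quad\text{or}\quad|D^\circ(y,\lambda')|>(1-1/L)|D(y,\lambda')|.
$$
The balls $D^\circ(x,\lambda)$ of different classes are disjoint, and so are the balls $D^\circ(y,\lambda')$. Hence each inequality holds for at most one class. It follows that there are exactly two classes $R_1,R_2$, the first satisfying the first inequality and the second satisfying the second. Consequently $|D^\circ(y,\lambda')|<|D(y,\lambda')|/L$ on $R_1$, and $|D^\circ(x,\lambda)|<|D(x,\lambda)|/L$ on $R_2$. For $(x,y)\in R_i$ we get
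$$
h(R_i)\le|D^\circ(x,\lambda)|\cdot|D^\circ(y,\lambda')|\le h(R)/L.
$$
Therefore $|R|\le2(h(R)/L)^{1/q}=h(R)^{1/q}$.
\end{proof}

We fix some notation for the rest of the paper. Each argument has a size parameter $N\ge2$, and the finite sets to which Proposition \ref{propLists} is applied have $O(N^2)$ elements. We write $X\lesssim Y$ if $X\le\exp(C\sqrt{\log N})\,Y$ for an absolute constant $C$. A set is \emph{small} if it has $\lesssim1$ elements. Thus the lists $\Lambda(x)$ are small.

If $f$ and $g$ are functions on a finite set $S$, we write
$$
f\preceq g
$$
if $f$ takes $\lesssim1$ values on each fiber of $g$. This relation is transitive, and $f\preceq g$, $f'\preceq g$ imply $(f,f')\preceq g$. If it holds on each of two sets, it holds on their union. These rules are used a bounded number of times, so all constants remain absolute. In this language Proposition \ref{propLists} gives:

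\begin{cor}\label{corLists}
Let $\nu$ be a valuation of $\R$, and let $x,y,s,t$ be real functions on a set $S$ with $O(N^2)$ elements.
\begin{enumerate}
\item If $x\ne y$ everywhere, then $S$ splits into two parts, with $\nu(x-y)\preceq x$ on one and $\nu(x-y)\preceq y$ on the other.
\item If $s\ne0$ and $y=sx+t$ everywhere, then $S$ splits into two parts, with $\nu(s)\preceq(x,y)$ on one and $(x,y)\preceq(s,t)$ on the other.
\end{enumerate}
\end{cor}

\section{Slopes}\label{secSlopes}

Fix a group $\Gamma$ and maps $\nu,\omega,\sigma,\tau$ as in Theorem \ref{thmVal}. For $x\in\R^*$, put $\mu(x)=\omega(|x|^p)$. Then $\mu$ is a homomorphism, and
\begin{equation}\label{eqDec}
\gamma=\sigma(\nu\gamma)\,\tau(\mu\gamma)\qquad(\gamma\in\Gamma).
\end{equation}
Let $S\subset\Gamma^2$ be a set of $O(N^2)$ vectors $(u,v)$. We regard $u$, $v$ and
$$
z=u^p+v^p
$$
as functions on $S$, and denote by $Z$ the set of values of $z$. This section proves:

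\begin{prop}\label{propSlopes}
There are a subset $S_0\subset S$ with $|S_0|\lesssim|Z|$, and small sets $\Phi(\lambda)\subset\R_{>0}$ for $\lambda\in G$, such that
$$
u/v\in\Phi(\nu u)/\Phi(\nu v)\qquad\text{for all }(u,v)\in S\setminus S_0.
$$
\end{prop}

\begin{lemma}\label{lemThree}
One can write $S=S_1\cup S_2\cup S_3$ so that $(\mu u,\mu v)\preceq z$ on $S_1$, $\mu(u/v)\preceq\nu u$ on $S_2$, and $\mu(u/v)\preceq\nu v$ on $S_3$.
\end{lemma}

\begin{proof}
Vectors with $\mu u=\mu v$ are put in $S_2$. By symmetry it remains to treat those with $\mu u<\mu v$. For them $\mu u=\omega(z)$. By \eqref{eqDec}, $u^p=\alpha t$, where $\alpha=\sigma(\nu u)^p$ is a function of $\nu u$, and $t=\tau(\omega z)^p$ is a function of $z$. Hence
$$
v^p=t\,(z/t-\alpha),\qquad(v/u)^p=(z/t-\alpha)/\alpha.
$$
Apply Corollary \ref{corLists}(1) to the valuation $\omega$. On one part $\omega(z/t-\alpha)\preceq z/t$, so $\mu v\preceq z$ by the first equality; this part goes in $S_1$. On the other part $\omega(z/t-\alpha)\preceq\alpha$, so $\mu(u/v)\preceq\nu u$ by the second equality; this part goes in $S_2$.
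\end{proof}

\begin{proof}[Proof of Proposition \ref{propSlopes}]
It is enough to find small sets $\Theta(\lambda)\subset H$ such that
\begin{equation}\label{eqTheta}
\mu(u/v)\in\Theta(\nu u)-\Theta(\nu v)
\end{equation}
with $\lesssim|Z|$ exceptions. Indeed, by \eqref{eqDec} we can then take $\Phi(\lambda)=\sigma(\lambda)\tau(\Theta(\lambda))$.

Include in $\Theta(\lambda)$ the element $0$, the values of $\mu(u/v)$ on the vectors of $S_2$ with $\nu u=\lambda$, and the values of $-\mu(u/v)$ on the vectors of $S_3$ with $\nu v=\lambda$. This ensures \eqref{eqTheta} on $S_2\cup S_3$.

Put $\alpha=\sigma(\nu u)^p$ and $\beta=\sigma(\nu v)^p$. Let $\Lambda$ be the lists of Proposition \ref{propLists} for the valuation $\omega$ and the set $U$ of all values of $\alpha$ and $\beta$. The set $S_1$ is a union of $\lesssim|Z|$ subsets on which $(z,\mu u,\mu v)$ is constant. On each of them the map $(u,v)\mapsto(\alpha,\beta)$ is injective by \eqref{eqDec}, and its image lies on the line
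$$
\tau(\mu u)^p\,\alpha+\tau(\mu v)^p\,\beta=z.
$$
The slope of this line is $s=-(u/v)^p\beta/\alpha$, so $\omega(s)=\mu(u/v)+\omega(\beta)-\omega(\alpha)$. By Proposition \ref{propLists}(2), all but $\lesssim1$ vectors of the subset satisfy
$$
\mu(u/v)\in\big(\omega(\alpha)-\Lambda(\alpha)\big)-\big(\omega(\beta)-\Lambda(\beta)\big).
$$
It remains to add $\omega(x)-\Lambda(x)$ to $\Theta(\lambda)$ whenever $x=\sigma(\lambda)^p$ belongs to $U$.
\end{proof}

\section{Hyperbolas}\label{secHyp}

From now on, a \emph{hyperbola} is a curve $(x-x_0)(y-y_0)=c$ with $c\ne0$. The chord joining $(a,1/a)$ and $(b,1/b)$ has slope $-1/(ab)$. Slopes therefore split on a hyperbola for trivial reasons, and Proposition \ref{propSlopes} alone is not enough there. Nevertheless:

\begin{prop}\label{propHyp}
Let $P$ be a set of at most $N$ points on a hyperbola, and let $Z\subset\R$ be finite. The number of pairs of points of $P$ whose distance lies in $Z$ is $\lesssim|P|+|Z|$.
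\end{prop}

\begin{proof}
After a translation, a reflection in an axis and a dilation, the hyperbola is $xy=1$. Identify its points with their first coordinates. On the set of pairs $(a,b)$ with $a\ne b$ and distance in $Z$, consider the functions
$$
u=|a-b|,\qquad v=u/|ab|,\qquad z=u^p+v^p,\qquad r=b/a.
$$
The function $z$ takes at most $|Z|$ values, and each vector $(u,v)$ comes from at most $8$ pairs. Let $\Gamma$ be generated by all values of $|a|$, $|b|$ and $u$, and use the notation of Section \ref{secSlopes}. By symmetry we only count pairs with $\nu a\le\nu b$.

We split these pairs into a bounded number of parts. On each part, the letter $o$ stands for a fixed one of the two functions $a,b$. A part has $\lesssim|P|+|Z|$ elements as soon as it satisfies one of the following conditions:
\begin{itemize}
\item[(A)] $uv\preceq z$;
\item[(B)] $(\nu u,\nu v)\preceq o$.
\end{itemize}
Indeed, under (A) we have $(a,b)\preceq z$, because the sum and the product of $u^p$ and $v^p$ determine them up to order. Under (B), Proposition \ref{propSlopes} gives $|ab|=u/v\preceq o$ after removing $\lesssim|Z|$ pairs, and then $(a,b)\preceq o$.

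Suppose first that $\nu a=\nu b$. By Corollary \ref{corLists}(1) we may assume $\nu u\preceq o$. Since $\nu v=\nu u-2\nu o$, condition (B) holds.

Now suppose that $\nu r>0$. Then $\nu u=\nu a$ and $\nu v=-\nu b$. In particular,
\begin{equation}\label{eqB}
\text{(B) holds on every part where }\nu r\preceq o.
\end{equation}
We claim that, after splitting, one can write
$$
u=\sigma(\nu a)\,t\,h\qquad\text{with }t\preceq z,\quad h\preceq o,
$$
in such a way that one of the following holds:
\begin{itemize}
\item[(i)] $o=a$ and $(\mu u,\mu v)\preceq z$;
\item[(ii)] $(\mu a,\mu b)\preceq o$.
\end{itemize}

To see this, apply Lemma \ref{lemThree}. Over $S_1$ we take $t=\tau(\mu u)$ and $h=1$, and obtain (i). Over $S_2$ and $S_3$ we have $\mu a+\mu b=\mu(u/v)\preceq o$, with $o=a$ and $o=b$ respectively, which gives (ii). Here we take $t=\tau(\omega z)$ and $h=\tau(\mu u-\omega z)$, and must check that $\mu u-\omega z\preceq o$. Where $\mu u\ne\mu v$, this follows from $\mu u-\omega z=\max(0,\mu(u/v))$. Where $\mu u=\mu v$, we have $\mu a+\mu b=0$, so (ii) holds for both choices of $o$. Moreover,
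$$
\mu u-\omega z=\mu a-\omega(|a|^p+|b|^{-p}).
$$
Corollary \ref{corLists}(1), applied to $|a|^p$ and $-|b|^{-p}$, provides a suitable choice of $o$ on each of two parts. This proves the claim.

Put
$$
\xi=\frac{a}{\sigma(\nu a)h}=\pm\frac{\tau(\mu a)}{h},\qquad\eta=\frac{b}{\sigma(\nu b)h}=\pm\frac{\tau(\mu b)}{h},\qquad s=\sigma(\nu r).
$$
Then $\xi\preceq o$ in both cases, and $\eta\preceq o$ in case (ii). We have $s\eta=r\xi$, and the equality $a-b=\pm u$ becomes
\begin{equation}\label{eqLine}
\xi=s\eta+t',\qquad\text{where }t'=\pm t\preceq z.
\end{equation}
Since $t'=(1-r)\xi$ and $\nu r>0$, we have $\nu\xi=\nu t'$. Hence
$$
\nu r=\nu(\xi-t')-\nu\xi=\nu(\xi-t')-\nu t'.
$$
By Corollary \ref{corLists}(1), after splitting, either $\nu r\preceq\xi\preceq o$ or $\nu r\preceq t'\preceq z$. In view of \eqref{eqB}, we may assume $\nu r\preceq z$.

In case (i), formula \eqref{eqDec} gives $uv=\sigma(-\nu r)\,\tau(\mu u+\mu v)\preceq z$, which is (A).

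In case (ii), apply Corollary \ref{corLists}(2) to \eqref{eqLine}. On one part $\nu s\preceq(\xi,\eta)\preceq o$. Then $\nu r=\nu s+\nu\eta-\nu\xi\preceq o$, and \eqref{eqB} applies. On the other part $(\xi,\eta)\preceq(s,t')\preceq z$. Then $r=s\eta/\xi\preceq z$, and $uv=(1-r)^2/|r|\preceq z$, which is (A).
\end{proof}

\section{Proofs of the theorems}\label{secProofs}

Call the zero set of a non-zero polynomial $c_1xy+c_2x+c_3y+c_4$ a \emph{bilinear curve}. If non-empty, it is a line, a hyperbola, or the union of a horizontal and a vertical line. The next result says that, away from bilinear curves, a typical difference vector is almost determined by its length.

\begin{prop}\label{propVectors}
Let $A,B\subset\R^2$ have at most $N$ points each, and let $1\le m\le N$. Suppose that every bilinear curve meeting $A$ contains at most $m$ points of $B$. Then there is a set $W\subset\R^2$ with $|W|\lesssim|\Delta(A,B)|$ such that $a-b\in W$ for all but $\lesssim m^{1/2}N^{3/2}$ pairs $(a,b)\in A\times B$.
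\end{prop}

\begin{proof}
Write $a=(a_1,a_2)$ and $b=(b_1,b_2)$. At most $mN$ pairs satisfy $(a_1-b_1)(a_2-b_2)=0$, and we discard them. For the others put $(u,v)=(|a_1-b_1|,|a_2-b_2|)$. Let $\Gamma$ be generated by these numbers, apply Proposition \ref{propSlopes}, and set
$$
W=\{(\pm u,\pm v)\mid(u,v)\in S_0\}.
$$
Let $e$ be the number of remaining pairs with $a-b\notin W$.

Take the lists $\Lambda$ of Proposition \ref{propLists} for $\nu$ and the set of all coordinates of points of $A\cup B$. Then $\nu u\in\Lambda(a_1)\cup\Lambda(b_1)$ and $\nu v\in\Lambda(a_2)\cup\Lambda(b_2)$. For a point $c=(c_1,c_2)$ of $A\cup B$, let $\Psi(c)$ be the set of numbers $\pm\phi_1/\phi_2$ with
$$
\phi_i\in\{1\}\cup\bigcup_{\lambda\in\Lambda(c_i)}\Phi(\lambda).
$$
These sets have at most $k\lesssim1$ elements. For each of the $e$ pairs we can choose $\phi\in\Psi(a)$ and $\psi\in\Psi(b)$ with
$$
a_1-b_1=\phi\,\psi\,(a_2-b_2).
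$$
Join $a$ to the vertex $(b,\psi)$. This defines a bipartite graph with $e$ edges and at most $kN$ vertices $(b,\psi)$.

If distinct points $a,a'$ are both joined to $(b,\psi)$, then for some $\phi\in\Psi(a)$ and $\phi'\in\Psi(a')$ the point $b$ is a zero of
$$
\phi'\,(a_1-x)(a_2'-y)-\phi\,(a_1'-x)(a_2-y).
$$
This polynomial vanishes at $a$, and it is non-zero by unique factorization. So $a$ and $a'$ have at most $k^3m$ common neighbors. We conclude by the counting argument of K\H{o}v\'ari--S\'os--Tur\'an \cite{KST}. The squares of the degrees of the vertices $(b,\psi)$ add up to at most $e+k^3mN^2\le2k^3mN^2$. By the Cauchy--Schwarz inequality, $e^2\le2k^4mN^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCurves}]
Take $N=2n$. By adjusting $c_d$, we may assume that $n$ is large in terms of $d$. If $\cC_1=\cC_2$ is a hyperbola, Proposition \ref{propHyp} for $A\cup B$ gives $n^2\lesssim n+|\Delta(A,B)|$, and we are done. We exclude this case from now on.

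The two curves are not both axis-parallel lines, so we may assume that $\cC_2$ is not one. If $\cC_1\ne\cC_2$, delete from $A$ its at most $d^2$ points on $\cC_2$. Suppose that a bilinear curve contains $\cC_2$. Then it equals $\cC_2$, which is a line or a hyperbola. So $\cC_1\ne\cC_2$, and the bilinear curve does not meet $A$. By B\'ezout's theorem, Proposition \ref{propVectors} therefore applies with $m=2d$. For large $n$, at least $n^2/2$ pairs have their difference in $W$.

A vector $w$ has at most $d^2$ representations as $a-b$, unless $\cC_1=\cC_2+w$. If two vectors had the latter property, $\cC_2$ would be invariant under a non-zero translation. It would then be a line, parallel to $\cC_1$. So there is at most one such vector, and it has at most $n$ representations. Hence
$$
n^2/2-n\le d^2|W|\lesssim d^2|\Delta(A,B)|.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmEnergy}]
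Take $N=n$, which we may assume large. Let $m$ be the largest number of points of $P$ on a bilinear curve. Apply Proposition \ref{propVectors} with $A=B=P$. If at least $n^2/2$ pairs have their difference in $W$, then the Cauchy--Schwarz inequality gives
$$
n^4/4\le|W|\,E(P)\lesssim|\Delta(P,P)|\,E(P).
$$
Otherwise $n^2\lesssim m^{1/2}n^{3/2}$, that is, $n\lesssim m$. Then some line or hyperbola contains a subset $P'\subset P$ with $n\lesssim|P'|$.

On a line, the length of a difference determines it up to sign. Hence
$$
|P'|^4\le|P'-P'|\,E(P')\le2|\Delta(P,P)|\,E(P).
$$
On a hyperbola, Proposition \ref{propHyp} gives $|P'|^2\lesssim n+|\Delta(P,P)|$. So $n^2\lesssim|\Delta(P,P)|$, which suffices since $E(P)\ge n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmES}]
We may assume $N\ge2$. Adding a constant to $g$ and to $Z$, we may also assume $g>0$. Discard the at most $N$ triples with $a=b$. For the others put
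$$
u=|a-b|,\qquad v=g(b)^{1/p},
$$
so that $z=u^p+v^p$. Since $g$ is injective, each vector $(u,v)$ comes from at most two triples. Let $\Gamma$ be generated by the values of $u$ and $v$. By Proposition \ref{propSlopes}, after discarding $\lesssim N$ triples we can write $u=\phi\psi$ with $\phi\in\Phi(\nu u)$ and $\psi\in v/\Phi(\nu v)$. Thus
$$
\phi\preceq\nu u,\qquad\psi\preceq b.
$$
On any set of triples where $\nu u\preceq b$ we get $u\preceq b$, so such a set has $\lesssim N$ elements.

By Corollary \ref{corLists}(1), it remains to consider a set of triples where $\nu u\preceq a$, and hence $\phi\preceq a$. Apply Corollary \ref{corLists}(2) to
$$
b=(\pm\phi)\,\psi+a.
$$
On one part $\nu\phi\preceq(\psi,b)\preceq b$, so $\nu u=\nu\phi+\nu\psi\preceq b$. On the other part $b\preceq(\pm\phi,a)\preceq a$. Both parts have $\lesssim N$ elements.

For the last assertion, take $Z$ to be the set of values and $N=\max(n,|Z|)\le n^2$.
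\end{proof}

\begin{rmk}
The bound of Theorem \ref{thmES} cannot be replaced by $O(N)$. Choose generic positive reals $w_1,\ldots,w_k$, and let the graph of $g$ consist of the $N=2^k$ subset sums of the vectors $(w_i,w_i^p)$. With $A=B$ and $Z=g(B)$, there are at least $\frac12N\log_2N$ triples.
\end{rmk}

\section{Algebraic exponents}\label{secAlg}

Some countable set of exponents has to be excluded. Let $p=k/l$ be a positive rational number, and take $A=B=Z=\{1,\ldots,N\}$ and $g(b)=b$. As in \cite{MRWZ}, the triples $(b+j^l,\,b,\,b+j^k)$ give $\Omega(N^{1+1/\max(k,l)})$ solutions. So Theorem \ref{thmES} fails for every positive rational $p$.

For irrational algebraic $p$ we have only a conditional result. Recall that Schanuel's conjecture asserts that $\td(x_1,\ldots,x_r,e^{x_1},\ldots,e^{x_r})\ge r$ whenever the $x_i$ are linearly independent over $\Q$.

\begin{theorem}
Assume Schanuel's conjecture. Then Theorems \ref{thmCurves}, \ref{thmEnergy} and \ref{thmES} hold for every irrational algebraic $p>0$.
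\end{theorem}

\begin{proof}
The hypothesis on $p$ was used only through \eqref{eqS}, so it is enough to verify this inequality. For a finite-dimensional $\Q$-subspace $W\subset\R$, let $f(W)=\td(e^W)$, and let $\kappa(W)$ be the dimension of its $\Q(p)$-span. Since $p$ is algebraic, $\td(W)\le\kappa(W)$. Schanuel's conjecture then gives $f(W)\ge\dim_\Q W-\kappa(W)$.

Let $V$ be the $\Q$-span of $\log y_1,\ldots,\log y_r$. By submodularity of the transcendence degree, and since $\kappa(V+pV)=\kappa(V)$,
\begin{align*}
\td(y)+\td(y^p)=f(V)+f(pV)&\ge f(V+pV)+f(V\cap pV)\\
&\ge2r-\kappa(V)-\kappa(V\cap pV).
\end{align*}
Put $k=\kappa(V)$ and $l=\kappa(V\cap pV)$. Choose $v_1,\ldots,v_l\in V\cap p^{-1}V$ linearly independent over $\Q(p)$, and complete them to $v_1,\ldots,v_k\in V$ with the same property. As $p$ is irrational, the elements $v_1,\ldots,v_k,pv_1,\ldots,pv_l$ of $V$ are linearly independent over $\Q$. Hence $k+l\le r$, and \eqref{eqS} follows.
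\end{proof}

\begin{thebibliography}{MRWZ}

\bibitem[ABS]{ABS} N. Alon, M. Buci\'c, L. Sauermann, Unit and distinct distances in typical norms. Geom. Funct. Anal. 35 (2025), 1--42.

\bibitem[BKW]{BKW} M. Bays, J. Kirby, A. J. Wilkie, A Schanuel property for exponentially transcendental powers. Bull. Lond. Math. Soc. 42 (2010), 917--922.

\bibitem[BMP]{BMP} P. Brass, W. Moser, J. Pach, \emph{Research problems in discrete geometry}. Springer, 2005.

\bibitem[Ch]{Ch} M. Charalambides, Distinct distances on curves via rigidity. Discrete Comput. Geom. 51 (2014), 666--701.

\bibitem[CPS]{CPS} A. Chernikov, Y. Peterzil, S. Starchenko, Model-theoretic Elekes--Szab\'o for stable and o-minimal hypergraphs. Duke Math. J. 173 (2024), 419--512.

\bibitem[De]{De} O. Debarre, Fulton--Hansen and Barth--Lefschetz theorems for subvarieties of abelian varieties. J. Reine Angew. Math. 467 (1995), 187--197.

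\bibitem[DRY]{DRY} J. Draisma, J. Rau, C. H. Yuen, The dimension of an amoeba. Bull. Lond. Math. Soc. 52 (2020), 16--23.

\bibitem[El]{El} G. Elekes, A note on the number of distinct distances. Period. Math. Hungar. 38 (1999), 173--177.

\bibitem[ER]{ER} G. Elekes, L. R\'onyai, A combinatorial problem on polynomials and rational functions. J. Combin. Theory Ser. A 89 (2000), 1--20.

\bibitem[ES]{ES} G. Elekes, E. Szab\'o, How to find groups? (And how to use them in Erd\H{o}s geometry?) Combinatorica 32 (2012), 537--571.

\bibitem[EP]{EP} A. J. Engler, A. Prestel, \emph{Valued fields}. Springer, 2005.

\bibitem[Er]{Er} P. Erd\H{o}s, On some metric and combinatorial geometric problems. Discrete Math. 60 (1986), 147--153.

\bibitem[GMTY]{GMTY} H. Gou, M. Mittal, C.-M. Tran, Z. Yang, On Zarankiewicz's bounds for valued vector spaces. arXiv:2607.16772.

\bibitem[KST]{KST} T. K\H{o}v\'ari, V. T. S\'os, P. Tur\'an, On a problem of K. Zarankiewicz. Colloq. Math. 3 (1954), 50--57.

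\bibitem[MS]{MS} L. MacArthur, A. Sheffer, Distinct distances under well-behaved norms. arXiv:2611.29686.

\bibitem[MRWZ]{MRWZ} M. Makhul, O. Roche-Newton, A. Warren, F. de Zeeuw, Constructions for the Elekes--Szab\'o and Elekes--R\'onyai problems. arXiv:1812.00654.

\bibitem[PZ]{PZ} J. Pach, F. de Zeeuw, Distinct distances on algebraic curves in the plane. Combin. Probab. Comput. 26 (2017), 99--117.

\bibitem[Po]{Po} C. Pohoata, Split primes and the Elekes--R\'onyai problem. arXiv:2606.13619.

\bibitem[SSS]{SSS} M. Sharir, A. Sheffer, J. Solymosi, Distinct distances on two lines. J. Combin. Theory Ser. A 120 (2013), 1732--1736.

\bibitem[ST]{ST} D. D. Sleator, R. E. Tarjan, A data structure for dynamic trees. J. Comput. System Sci. 26 (1983), 362--391.

\bibitem[SZ]{SZ} J. Solymosi, J. Zahl, Improved Elekes--Szab\'o type estimates using proximity. arXiv:2211.13294.

\bibitem[TV]{TV} T. Tao, V. Vu, \emph{Additive combinatorics}. Cambridge University Press, 2006.

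\bibitem[U]{U} The unit distance problem in typical $\ell_p$ norms. Preprint, arXiv:2612.22898.

\end{thebibliography}

\end{document}
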